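\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ff}{\mathcal F}
\newcommand{\De}{\Delta}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
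\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\di}{div}
\newcommand{\bMov}{\overline{\Mov}}

\begin{document}

\title[The relative cone conjecture in arbitrary characteristic]{On the relative Morrison-Kawamata cone conjecture in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We transfer the cone conjecture from the generic fiber of a Calabi-Yau fibration to the fibration itself, in every dimension and in positive and mixed characteristic. The total space is terminal, or klt with a log resolution. A generic fiber of characteristic $p$ is assumed to be strongly $F$-regular, but it may be geometrically non-reduced. For the effective cone no minimal model program is used. For the movable cone it is needed only over finitely many local rings of the base. In relative dimension $\leq 2$, over bases of any dimension, we deduce the effective cone conjecture in all characteristics, and the movable cone conjecture for equidimensional fibrations away from the characteristics $2,3,5$.
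\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The cones of divisors of a Calabi-Yau fibration can have infinitely many faces and chambers. The Morrison-Kawamata cone conjecture \cite{Mor93, Kaw97, Tot10} asserts that they become rational polyhedral modulo birational automorphisms. Its statement does not refer to the characteristic, and it makes sense for families over $\Fp$ or $\Zz$.

Write $\Gamma_B$ and $\Gamma_A$ for the images of $\PsAut(X/S,\De)$ and $\Aut(X/S,\De)$ in $\GL(N^1(X/S))$. A superscript $e$ denotes intersection with $\Eff(X/S)$.

\begin{conjecture}[Cone conjecture]
Let $(X,\De)\to S$ be a klt Calabi-Yau fiber space. There is a rational polyhedral fundamental domain for the action of
\begin{enumerate}
\item $\Gamma_B$ on $\Eff(X/S)$ (effective cone conjecture, see \cite{GLSW24}),
\item $\Gamma_B$ on $\bMov^e(X/S)$ (movable cone conjecture),
\item $\Gamma_A$ on $\Nef^e(X/S)$ (nef cone conjecture).
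\end{enumerate}
\end{conjecture}

For varieties of characteristic zero, the passage from the generic fiber $X_\eta$ to $X/S$ is well studied. Building on \cite{Kaw97, FHS21, LZ22}, Li \cite[Theorem 1.3]{Li23} treated terminal fiber spaces, assuming good minimal models in dimension $\dim X_\eta$. He proved that if the translates of a polyhedral cone in $\Eff(X_\eta)$ cover $\Mov(X_\eta)$, then the translates of a rational polyhedral cone in $\Mov(X/S)$ cover the rational points of $\Mov(X/S)$. Related results for klt pairs are in \cite{MS24, Xu24, CLLZ25}. Recently Li and Zheng \cite{LZ26} constructed genuine fundamental domains for the relative effective and movable cones over $\mathbb C$.

We remove the restriction on the characteristic. Let $R$ be a field, or an excellent Dedekind domain whose closed points have positive characteristic, such as $\Zz$ or $\Zz_p$. The base $S$ is quasi-projective over $R$, with function field $K$. If $K$ has characteristic $p$, we assume $[K:K^p]<\infty$. We impose two conditions.
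\begin{itemize}
\item[(A1)] Only finitely many exceptional divisors over $(X,\De)$ have log discrepancy $\leq 1$.
\item[(A2)] If $K$ has characteristic $p>0$, there is a crepant projective birational morphism $(X',\De')\to(X_\eta,\De_\eta)$ with $\De'\geq0$ and $(X',\De')$ strongly $F$-regular.
\end{itemize}
Condition (A1) holds for terminal pairs and for klt pairs with a log resolution. Condition (A2) is empty in mixed characteristic. It holds if $X_\eta$ is regular and $\De_\eta=0$, and it always holds if $\dim X_\eta\leq2$. It does not require the geometric generic fiber to be normal, or even reduced.

\begin{theorem}\label{thm: main 1}
Let $f:(X,\De)\to S$ be a klt Calabi-Yau fiber space satisfying {\rm (A1)} and {\rm (A2)}.
\begin{enumerate}
\item If $\PsAut(X_\eta,\De_\eta)\cdot P_\eta\supset\Mov(X_\eta)$ for a polyhedral cone $P_\eta\subset\Eff(X_\eta)$, then $\Gamma_B\cdot P\supset\Mov(X/S)$ for a rational polyhedral cone $P\subset\Eff(X/S)$.
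\item The effective cone conjecture holds for $(X/S,\De)$ if and only if it holds for $(X_\eta,\De_\eta)$.
\end{enumerate}
\end{theorem}

This theorem assumes nothing about minimal models. For the movable cone we need them only at certain points of $S$. Call a vertical prime divisor $E$ \emph{degenerate} if $f(E)$ has codimension $\geq2$, or if the fiber over the generic point of $f(E)$ is reducible. The generic points of these sets $f(E)$ form a finite set $\Sigma\subset S$.

\begin{theorem}\label{thm: main 2}
Let $f:(X,\De)\to S$ be a klt Calabi-Yau fiber space satisfying {\rm (A1)} and {\rm (A2)}. Suppose that every $s\in\Sigma$ lies in a localization of $S$, for instance $\Spec\Oo_{S,s}$, over which $X$ has good minimal models. Then the movable cone conjecture holds for $(X/S,\De)$ if and only if it holds for $(X_\eta,\De_\eta)$.
\end{theorem}

The hypothesis on minimal models is spelled out in Section \ref{subsec: minimal models}. It is empty when $\Sigma=\emptyset$. When it holds over all of $S$, we obtain the main theorem of \cite{Li23} and the finiteness of models and contractions in every characteristic.

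\begin{theorem}\label{thm: main 3}
In the setting of Theorem \ref{thm: main 1} (1), suppose that $X/S$ has good minimal models. Then the movable and nef cone conjectures hold for $(X/S,\De)$. Moreover, $X/S$ has finitely many small $\Qq$-factorial modifications up to isomorphism, and finitely many contractions up to $\Aut(X/S,\De)$.
\end{theorem}

In low relative dimension we can verify the hypotheses. There is no bound on $\dim S$ in the first two parts below.

\begin{corollary}\label{cor: surface fibration}
Let $f:(X,\De)\to S$ be a klt Calabi-Yau fiber space satisfying {\rm (A1)}, with $\dim X_\eta\leq2$.
\begin{enumerate}
\item The effective cone conjecture holds.
\item The movable cone conjecture holds if $f$ is equidimensional, and either $\dim X_\eta=1$ or $30$ is invertible on $S$.
\item All the conclusions of Theorem \ref{thm: main 3} hold if $\dim X=3$ and the closed points of $S$ have characteristic $>5$.
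\end{enumerate}
\end{corollary}

For complex varieties these statements are contained in, or follow readily from, the works cited above. What is new is positive and mixed characteristic. One would like the equivalences for all klt fiber spaces with no further hypothesis. We do not know how to remove (A1), (A2), or the hypothesis at the points of $\Sigma$.

Here is the idea of the proof. As in \cite{Kaw97, Li23}, divisors that become numerically equivalent on $X_\eta$ have to be moved to one another by an abelian variety acting on $X_\eta$. In characteristic zero this abelian variety comes from the structure of the Albanese morphism \cite{Xu20}. Structure theorems of this kind over perfect fields of characteristic $p$ are proved in \cite{PZ20, CWZ24, FZ26}. But $K$ is imperfect, and extending it to $\bar K$ can make $X_\eta$ non-reduced. We work over $K$ instead. Over $\Fp(t_1,\dots,t_r)$, the trace of Frobenius shows that a polarized Calabi-Yau pair has equations of bounded degree in any one variable $t_i$, in coordinates that depend on $i$. Delon's elimination of imaginaries combines these $r$ bounds, and the resulting finiteness produces the automorphisms.

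The second ingredient is Proposition \ref{prop: finite stabilizer}: the stabilizer of an ample class modulo vertical divisors is finite. We prove it with the Deligne pairing, so that no minimal model program is needed. The fundamental domain is then built from Voronoi cells and the Rosati involution. That construction is due to Li and Zheng \cite{LZ26}, and we include a short proof of the version we use.

Section \ref{sec: preliminaries} fixes the notation, and Section \ref{sec: convex} contains the convex geometry. The abelian variety is constructed in Section \ref{sec: groups}. Theorems \ref{thm: main 1} and \ref{thm: main 2} are proved in Section \ref{sec: relative}, and the remaining statements in Section \ref{sec: applications}.

\section{Preliminaries}\label{sec: preliminaries}

A fibration is a projective morphism $f:X\to S$ of normal integral quasi-projective $R$-schemes with $f_*\Oo_X=\Oo_S$. We assume that $\dim S$ and $n=\dim X_\eta$ are positive. In particular, $K$ is not algebraic over a finite field. We call $(X,\De)\to S$ a klt Calabi-Yau fiber space if $X$ is $\Qq$-factorial, $\De\geq0$ is a $\Qq$-divisor, $(X,\De)$ is klt, and $K_X+\De\sim_\Qq0/S$. The groups $\Aut(X/S,\De)$ and $\PsAut(X/S,\De)$ consist of the automorphisms and pseudo-automorphisms over $S$ preserving $\Supp\De$.

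A localization of $S$ means $S$, $S\otimes\Qq$ or $\Spec\Oo_{S,s}$. We put $X_{(s)}=X\times_S\Spec\Oo_{S,s}$. The negativity lemma holds for all these schemes \cite{BMP23}.

\subsection{Cones}

Let $N^1(X/S)$ be the finite-dimensional space of $\Rr$-divisors modulo those of degree zero on all curves in fibers. It contains the cones $\Eff(X/S)$, $\Mov(X/S)$ and $\Amp(X/S)$ generated by effective, relatively movable and relatively ample divisors. The closures of the last two are $\bMov(X/S)$ and $\Nef(X/S)$. Restriction gives a surjection $\res:N^1(X/S)\to N^1(X_\eta)$. The subspace $V_0$ spanned by vertical divisors is contained in $\Eff(X/S)$.

\begin{lemma}\label{le: lattice}
The classes of integral Weil divisors form a lattice in $N^1(X/S)$, and likewise in $N^1(X_\eta)$. Hence pseudo-automorphisms preserve a lattice.
\end{lemma}
\begin{proof}
Take a regular projective alteration $W\to X$ \cite{dJ97}, with Stein factorization $W\to X_1\to X$. An integral Weil divisor $D$ pulls back to an integral Weil divisor on $X_1$. The exceptional divisors of $W\to X_1$ are numerically independent over $X_1$. So their coefficients in the pullback of $D$ are the unique solution of an integral linear system whose matrix does not depend on $D$. Thus a fixed multiple of this pullback is Cartier, and $N^1(X/S)\to N^1(W/S)$ is injective.
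\end{proof}

\begin{lemma}\label{le: finite index}
Under {\rm (A1)}, $\PsAut(X/S,\De)$ has finite index in $\PsAut(X_\eta,\De_\eta)$.
\end{lemma}
\begin{proof}
It suffices to consider $g\in\PsAut(X_\eta,\De_\eta)$ with $g_*\De_\eta=\De_\eta$. Locally on $S$, choose a generator $\omega$ of $\Oo_X(\nu(K_X+\De))$. The log discrepancy of a divisorial valuation $w$ is $a(w)=1+{\rm ord}_w(\omega)/\nu$. We have $g^*\omega=u\omega$ with $u\in K^*$, so $a(g_*w)=a(w)+w(u)/\nu$. Let $\pi$ be a uniformizer at a codimension one point $s$ of $S$. The infimum of $a(w)/w(\pi)$ over all $w$ centered at $s$ is finite, and $g$ permutes these $w$. Hence ${\rm ord}_s(u)=0$. So $u$ is a unit, and $g$ preserves log discrepancies.

Consider the vertical components of $\De$ and the vertical exceptional divisors with $a\leq1$. They have finitely many centers on $S$. The valuations with $a\leq1$ and with one of these centers form a finite set, which $g$ permutes. If $g$ fixes this set pointwise, then it permutes the prime divisors of $X$ and preserves $\De$.
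\end{proof}

The fiber $X_\eta$ is normal and geometrically connected, hence geometrically irreducible. So all fibers over a dense open subset of $S$ are irreducible of dimension $n$, and $\Sigma$ is finite.

\begin{lemma}\label{le: local movable}
\begin{enumerate}
\item A class lies in $\bMov(X/S)$ if and only if its restriction to $X_{(s)}$ lies in the closed movable cone for each $s\in\Sigma\cup\{\eta\}$.
\item $\res(\bMov^e(X/S))=\bMov^e(X_\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Movable divisors stay movable under localization. Conversely, let $D$ satisfy the local conditions in (1), and let $H$ be a small ample $\Rr$-divisor with $D+H$ rational. Some multiple of $D+H$ has no fixed component on any of these $X_{(s)}$. Every remaining fixed component $E$ is the support of a fiber $eE$ over a discrete valuation ring, with uniformizer $\pi$. If a section $\sigma$ vanishes to order $j$ along $E$, then $\sigma^e/\pi^j$ does not vanish along $E$. So a further multiple is movable.

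For (2), let $D$ be the closure of an effective $\Rr$-divisor with class in $\bMov(X_\eta)$. With $H$ as before, the fixed components of sufficiently divisible multiples of $D+H$ lie in $\Supp D$, so they are horizontal. There are none on $X_\eta$. Hence $[D]\in\bMov^e(X/S)$.
\end{proof}

\subsection{Minimal models}\label{subsec: minimal models}

Here $S$ may be replaced by a localization. Let $\phi:Y\dto Y'$ be a birational contraction of $\Qq$-factorial schemes projective over $Z$. For an $\Rr$-divisor $D$ on $Y$, put $E_\phi(D)=D-\phi^*\phi_*D$. This exceptional divisor depends linearly on the numerical class of $D$. We call $\phi$ a \emph{good model} of $D$ over $Z$ if $\phi_*D$ is semi-ample over $Z$ and $E_\phi(D)\geq0$. It is a \emph{good minimal model} if, in addition, every $\phi$-exceptional divisor appears in $E_\phi(D)$.

We say that $X/S$ \emph{has good minimal models} if the following holds. For every $\Qq$-factorial birational contraction $Y$ of $X$ over $S$ and every contraction $Y\to Z$ over $S$, each effective $\Rr$-divisor $D$ on $Y$ has a good minimal model over $Z$. These are the usual good minimal models of the klt pairs $(Y,\De_Y+\epsilon D)$. They exist in the following cases.
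\begin{itemize}
\item[(M1)] $S$ is a variety of characteristic zero, and effective klt pairs have good minimal models in dimension $\leq n$, for instance $n\leq3$ \cite[Theorem 2.12]{HX13}. See \cite[\S2.2]{Li23} for $\Rr$-boundaries. Over a non-closed field one runs the Galois-equivariant program with scaling.
\item[(M2)] $\dim X=2$ \cite{Tan18a, Tan20}.
\item[(M3)] $\dim X=3$, $\dim S>0$, and the closed points of $S$ have characteristic $>5$ (\cite{BMP23} and \cite[Theorem 1.1]{BBS21}).
\end{itemize}

The next lemma is the Shokurov polytope argument (compare \cite[Lemma 7.1]{BCHM10} and \cite{LZ22}). We give the proof to show that it is independent of the characteristic.

\begin{lemma}\label{le: geography}
Suppose that $X/S$ has good minimal models, and let $P\subset\Eff(X/S)$ be a rational polyhedral cone.
\begin{enumerate}
\item $P\cap\bMov(X/S)$ is rational polyhedral and is contained in $\Mov(X/S)$.
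\item $P\cap\Nef(X'/S)$ is rational polyhedral for every small $\Qq$-factorial modification $X\dto X'$. Only finitely many of the cones $\Amp(X'/S)$ meet $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that every polytope $\mathcal Q$ of effective divisors on any $Y/Z$ as above is a finite union of polytopes, each having a common good model. We use induction on $\dim\mathcal Q$. By compactness it suffices to cover a neighborhood of a point $D_0\in\mathcal Q$. Let $Y'$ be a good minimal model of $D_0$, and let $Y'\to Z_0$ be the contraction defined by $D_0$. By induction, the faces of $\mathcal Q$ not containing $D_0$ are covered by polytopes $\mathcal Q_j$ whose images on $Y'$ have common good models $Y_j$ over $Z_0$. For $D\in\mathcal Q_j$ and uniformly small $t\geq0$, the divisor $(1-t)D_0+tD$ is semi-ample over $Z$ on $Y_j$, as one checks on vertices. The coefficients of $E_\phi$ along the divisors contracted by $Y\dto Y'$ stay positive for small $t$. So $Y_j$ is a good model over $Z$ on this small pyramid, and the claim follows.

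An expression of $\phi_*D$ as a positive combination of semi-ample Cartier divisors, together with $E_\phi(D)\geq0$, is a solution of a rational linear system. So if $\mathcal Q$ is rational, the pieces can be enlarged to rational polytopes. Therefore $P$ is a finite union of rational polyhedral cones $P_j$ with good models $\phi_j:X\dto Y_j$.

By the negativity lemma, $E_{\phi_j}\leq0$ on $\bMov(X/S)$. Thus $P_j\cap\bMov(X/S)$ is the face $\{E_{\phi_j}=0\}$, which lies in $\Mov(X/S)$. For (2), pull back the transforms of $D$ on $X'$ and on $Y_j$ to a common model. By the negativity lemma, their difference is effective for $D\in P_j$, and it vanishes exactly when $D$ is nef on $X'$. So $P_j\cap\Nef(X'/S)$ is also a face. If it meets $\Amp(X'/S)$, then its relative interior lies there, and the face determines $X'$. Finally, a convex finite union of rational polyhedral cones is rational polyhedral.
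\end{proof}

\section{Geometry of convex cones}\label{sec: convex}

Let a group $\Gamma\subset\GL(V)$ act on a convex cone $C$. A \emph{fundamental domain} will always mean a rational polyhedral cone $\Pi$ with $\Gamma\cdot\Pi=C$ and $\gamma\Pi\cap\Int\Pi=\emptyset$ for $\gamma\neq1$. Let $C_+$ be the convex hull of the rational points of $\bar C$.

\begin{theorem}[{\cite[3.8, 4.1, 4.14, 4.15]{Loo14}}]\label{thm: Looijenga}
Let $C$ be a full-dimensional convex cone whose closure contains no line. Suppose that $\Gamma$ preserves $C$ and a lattice. Then interior points of $C$ have finite stabilizers. If $\Gamma\cdot P\supset\Int C$ for a polyhedral cone $P\subset C_+$, then $\Gamma\cdot P=C_+$, the cone $C_+$ has a fundamental domain, and $\Gamma$ is finitely generated.
\end{theorem}

In particular, if $C=\Gamma\cdot P$ with $P$ rational polyhedral, then $C$ has a fundamental domain for $\Gamma$ and for each subgroup of finite index. This applies to cones on $X_\eta$. The closure of $\Eff(X/S)$ usually contains lines, and for it we use the following variant of \cite[\S3]{LZ26}.

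Let $N$ and $U$ be real vector spaces with rational structures, and let $\langle\,,\rangle$ be a rational inner product on $U$. Let $\theta\mapsto e_\theta$ be a rational linear map from $N$ to the symmetric endomorphisms of $U$. Let $C\subset N$ be a full-dimensional convex cone on which $e_\theta$ is positive semidefinite, and suppose $e_L={\rm id}$ for some rational $L\in C$. Put
\[
\tilde C=\{(\theta,w)\in N\oplus U\mid \theta\in C,\ w\in e_\theta U\},\qquad \tau_x(\theta,w)=(\theta,w+e_\theta x).
\]

\begin{proposition}\label{prop: Voronoi}
Let $G$ be a group of rational automorphisms of $N\oplus U$ which preserves $\tilde C$ and commutes with the projection to $N$. Suppose that $G$ contains $\{\tau_x\mid x\in\Lambda\}$ with finite index, for a full rational lattice $\Lambda\subset U$. Let $\Pi_0\subset C$ be a full-dimensional rational polyhedral cone. Then the part of $\tilde C$ over $\Pi_0$ has a fundamental domain for $G$.
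\end{proposition}
\begin{proof}
Step 1. We put the action in a normal form. Shrinking $\Lambda$, we may assume that the translations form a normal subgroup. Let $a_\gamma$ be the restriction of $\gamma\in G$ to $U$. If $\gamma\tau_x\gamma^{-1}=\tau_{x'}$, then $a_\gamma e_\theta x=e_\theta x'$ for all $\theta$. Taking $\theta=L$ gives $x'=a_\gamma x$, so $a_\gamma$ commutes with every $e_\theta$. The $a_\gamma$ form a finite group. After averaging the inner product, we may assume that they are orthogonal.

The group $G$ acts on the affine space of linear sections $N\to N\oplus U$. Modulo the maps $\theta\mapsto e_\theta x$ with $x\in U$, it acts through the finite group $G/\Lambda$. Replace the given section by the average of its images under coset representatives. The new section still maps $C$ into the convex cone $\tilde C$, so the description of $\tilde C$ is unchanged. Now
\[
\gamma(\theta,e_\theta x)=(\theta,e_\theta(a_\gamma x+x_\gamma))
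\]
for some rational $x_\gamma\in U$. The maps $x\mapsto a_\gamma x+x_\gamma$ form a faithful affine action of $G$ on $U$. They are isometries for each form $q_\theta(x)=\langle e_\theta x,x\rangle$.

Step 2. Choose a rational point $x_0\in U$ with trivial stabilizer, and set
\[
\Pi=\{(\theta,w)\mid\theta\in\Pi_0,\ \ 2\langle w,y-x_0\rangle\leq q_\theta(y)-q_\theta(x_0)\text{ for all }y\in Gx_0\}.
\]
Let $\theta_1,\dots,\theta_k$ be rational generators of $\Pi_0$. For $\theta=\sum t_i\theta_i$ with $t_i\geq0$, the space $\ker e_\theta=\bigcap_{t_i>0}\ker e_{\theta_i}$ is rational. Taking $y\in x_0+(\Lambda\cap\ker e_\theta)$ shows that $w\perp\ker e_\theta$ on $\Pi$. Hence $\Pi\subset\tilde C$.

For $w=e_\theta x$ the inequalities read $q_\theta(x-x_0)\leq q_\theta(x-y)$. The orbit $Gx_0$ is discrete modulo $\ker e_\theta$, so every $x$ has a nearest point in it. Thus the translates of $\Pi$ cover. If $\gamma\neq1$, the hyperplane given by $y=\gamma x_0$ separates $\Pi$ from $\gamma\Pi$.

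Step 3. It remains to see that finitely many inequalities suffice. By density we may restrict to $\theta=\sum t_i\theta_i$ with all $t_i>0$. Then $q_\theta$ is positive definite, since $\theta-\epsilon L\in C$ for small $\epsilon>0$. We need only those $y$ whose Voronoi cell shares a point $z$ with that of $x_0$. Both $z-x_0$ and $y-z$ lie in the Voronoi cell of $0$ for $\Lambda$, and hence so does $(y-x_0)/2$. So $v=y-x_0$ is a shortest vector of $v+2\Lambda$. Therefore $(q_{\theta_1}(v),\dots,q_{\theta_k}(v))$ is minimal on this coset for the product order.

There are finitely many cosets. On each of them these tuples are nonnegative with bounded denominators, so finitely many are minimal by Dickson's lemma. Each is attained finitely often, because $\sum q_{\theta_i}$ is positive definite.
\end{proof}

\section{Group schemes associated to log Calabi-Yau varieties over imperfect fields}\label{sec: groups}

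In this section $(X,\De)$ is a projective klt pair of dimension $n$ over a field $K$, with $H^0(X,\Oo_X)=K$ and $K_X+\De\sim_\Qq0$. The field $K$ is not algebraic over a finite field, and $\Omega$ is its separable closure. The goal is Theorem \ref{thm: translations}.

\subsection{Polarizations in characteristic $p$}

\begin{proposition}\label{prop: polarizations}
Suppose that $K$ is finitely generated over $\Fp$ and that $(X,\De)$ is strongly $F$-regular. For each $d$, the ample globally generated line bundles $L$ on $X$ with $L^n\leq d$ lie in finitely many orbits of $\Aut(X_\Omega,\De_\Omega)$ on $\Pic(X_\Omega)_\Qq$.
\end{proposition}

The field $K$ is finite and separable over some $\Fp(t_1,\dots,t_r)$. Regarding $X$ as a scheme over this subfield replaces $X_\Omega$ by a finite disjoint union of conjugates, and the stabilizer of one of them has finite index. So for the proof we take $K=\Fp(t_1,\dots,t_r)$ and drop the condition on $H^0(X,\Oo_X)$.

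Fix a nonzero differential form of top degree $N=n+r$ of the function field $K(X)$ over $\Fp$. It gives a canonical divisor $K_Z$ on every normal model $Z$. With $q=p^e$, the iterated Cartier operator becomes an additive map $T^e:K(X)\to K(X)$ satisfying $T^e(a^qb)=aT^e(b)$ and
\begin{equation}\label{eq: trace}
T^e\big(\Oo_Z((1-q)K_Z+qD)\big)\subset\Oo_Z(D)
\end{equation}
for every integral Weil divisor $D$. For a $\Qq$-divisor we write $\Oo(D)=\Oo(\lfloor D\rfloor)$. The sheaves $\Ff_e=\Oo_X((1-q)(K_X+\De))$ fall into finitely many isomorphism classes, as $K_X+\De$ is torsion. Strong $F$-regularity means that for each nonzero $c\in\Oo_{X,x}$ we have $T^e(c\Ff_{e,x})=\Oo_{X,x}$ for some $e$.

\begin{lemma}\label{le: uniform splitting}
Given $b$ and $d$, there is $q_0=p^{e_0}>b$ with the following property. For every $L$ as in Proposition \ref{prop: polarizations}, every $D\in|bL|$ and every multiple $e$ of $e_0$, the map
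\[
T^e:F^e_*\big(\Ff_e(-jD)\big)\to\Oo_X,\qquad j=\frac{q-1}{q_0-1},
\]
is surjective.
\end{lemma}
\begin{proof}
By composing the maps, surjectivity at a point for $e_0$ implies it for all multiples of $e_0$. Put $k=bd+1$. A local equation $c$ of $D$ at a closed point $x$ does not lie in $\mathfrak m_x^k$. Indeed, on a reduced component of $X_{\bar K}$, the intersection of $D$ with $n-1$ general members of $|L|$ through a point over $x$ is proper and has degree $\leq bd$.

By Noetherian induction it now suffices to prove the following. For each prime $\mathfrak p$ of an affine chart $\Spec B$, there is $e$ such that $T^e(c\Ff_{e,x})\subset\mathfrak m_x$ implies $c\in\mathfrak m_x^k$, for all closed points $x$ in a dense open subset of $V(\mathfrak p)$.

The ideals $I_e=\{c\in B_{\mathfrak p}\mid T^e(c\Ff_e)\subset\mathfrak pB_{\mathfrak p}\}$ decrease as $e$ runs through the factorials. Their extensions to the completion, which is again strongly $F$-regular, have zero intersection. By Chevalley's lemma, $I_e\subset\mathfrak p^kB_{\mathfrak p}$ for some $e$ with $q\geq k$. Let $b_1,\dots,b_l$ generate $F^e_*\Ff_e$, and consider the $B/\mathfrak p$-linear maps
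\[
\alpha:F^e_*(B/\mathfrak p^{[q]})\to(B/\mathfrak p)^l,\quad c\mapsto(T^e(cb_i))_i,\qquad\beta:F^e_*(B/\mathfrak p^{[q]})\to F^e_*(B/\mathfrak p^k).
\]
At the generic point $\ker\alpha\subset\ker\beta$, so $\beta$ factors through $\alpha$ over a dense open set. For $x$ in this set, $T^e(c\Ff_{e,x})\subset\mathfrak m_x$ gives $c\in\mathfrak p^k+\mathfrak m_x^{[q]}\subset\mathfrak m_x^k$.
\end{proof}

The following use of Castelnuovo-Mumford regularity goes back to \cite{Kee08, Sch14}.

\begin{lemma}\label{le: very ample}
Fix an ample globally generated $L$. For $e\gg0$ and $a\geq(n+2)q$, put $\mathcal G=F^e_*(\Ff_e\otimes L^a)$. If $\mathcal G$ surjects onto a line bundle, then the image of $H^0(\mathcal G)$ is a very ample linear system.
\end{lemma}
\begin{proof}
Choose a finite morphism $\pi:X\to\Pp^n_K$ with $\pi^*\Oo(1)=L$. By Serre vanishing, $(\pi_*\mathcal G)(-1)$ is $0$-regular, hence globally generated. So over $\bar K$, the sections of $\pi_*\mathcal G$ surject onto its restriction to any subscheme $\xi$ of length $\leq2$. Every subscheme of $X_{\bar K}$ of length $\leq2$ lies in some $\pi^{-1}(\xi)$.
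\end{proof}

We also need a theorem of Delon. Define functions $\lambda_J$ on $\Omega$ by $a=\sum_J\lambda_J(a)^pt^J$, where $J\in\{0,\dots,p-1\}^r$. A \emph{term} is an expression built from variables and $1,t_1,\dots,t_r$ by field operations and the $\lambda_J$.

\begin{theorem}[{\cite{Del98}}]\label{thm: Delon}
For every equivalence relation on $\Omega^M$ definable in the language of fields, there is a map $\iota:\Omega^M\to\Omega^{M'}$ whose nonempty fibers are the equivalence classes, and which agrees at each point with one of finitely many tuples of terms.
\end{theorem}

This is elimination of imaginaries for separably closed fields with a named finite $p$-basis. The last assertion follows by compactness, since the definable closure of a tuple consists of the values of terms.

\begin{proof}[Proof of Proposition \ref{prop: polarizations}]
Put $m=n+3$. Below, ``bounded'' means bounded independently of $L$, and the constants $c_0,c_1,c_2$ do not depend on $L$.

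Step 1. Heights.

Fix $i$, and put $t=t_i$ and $k=\Fp(t_j\mid j\neq i)$. Choose a normal projective model $Z\to\Pp^1_k$ of $X$, with fiber $Z_\infty$ over $t=\infty$. Write $\nu(K_X+\De)=\di(u)$, and define $\De_Z$ by $\nu(K_Z+\De_Z)=\di_Z(u)$. After multiplying $u$ by a polynomial in $t$, we have $\De_Z+c_0Z_\infty\geq0$ for an integer $c_0\geq0$. Extend $L$ to a Weil divisor $L_Z$.

Let $D$ be a $\Qq$-divisor on $Z$. The \emph{height} $h(s)$ of a nonzero $s\in H^0(X,D|_X)$ is the least integer $a$ with $s\in H^0(Z,D+aZ_\infty)$, or $\infty$ if there is none. Heights are subadditive in products. The direct image of $\Oo_Z(D)$ on $\Pp^1_k$ is a sum of line bundles. Hence $H^0(X,D|_X)$ has a $K$-basis $(u_j)$ whose $k[t]$-span contains all sections of finite height, and
\begin{equation}\label{eq: reduced basis}
h\Big(\sum P_ju_j\Big)=\max_j\big(\deg P_j+h(u_j)\big)\qquad(P_j\in k[t]).
\end{equation}

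Let $\mu$ be the infimum of $a/l$, taken over the base-point free subspaces $W\subset H^0(X,lL)$ spanned by sections of height $\leq a$. Intersecting with an ample divisor on $Z$ shows that $\mu>-\infty$. The module of sections of a fixed divisorial sheaf twisted by the powers of $L$ is finite over $\Sym W$. Also, the divisors $(1-q)(K_Z+\De_Z)$ lie in finitely many linear equivalence classes. Therefore
\begin{equation}\label{eq: asymptotic}
H^0(X,\Ff_e\otimes L^l)\text{ is spanned by sections of height }\leq l\mu+o(l)
\end{equation}
as $l\to\infty$, uniformly in $e$.

Step 2. Two estimates.

Suppose that a $K$-subspace of $H^0(\Ff_e\otimes L^{qm})$ is spanned by sections $\sigma$ of height $\leq a$. Its image under $T^e$ is spanned over $K$ by the $T^e(t^J\sigma)$ with $J\in\{0,\dots,q-1\}^r$. By \eqref{eq: trace} and $-\De_Z\leq c_0Z_\infty$, these have height $\leq a/q+c_1$, where $c_1=c_0+2$.

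For large and divisible $e$, put $W_0=T^e(H^0(\Ff_e\otimes L^{qm}))\subset H^0(mL)$. By Lemma \ref{le: very ample} and \eqref{eq: asymptotic},
\begin{equation}\label{eq: upper}
W_0\text{ is very ample and spanned by sections of height }\leq m\mu+c_1+1.
\end{equation}
We choose one $e$ that works for all $i$, so that $W_0$ does not depend on $i$.

The opposite estimate is a version of Viehweg's threshold argument (compare \cite{Pat14}). Let $0\neq s\in H^0(bL)$ have finite height, and take $q_0$ and $j$ from Lemma \ref{le: uniform splitting}. Since $jb\leq q$, the space $T^e(s^jH^0(\Ff_e\otimes L^{qm-jb}))$ is base-point free for large multiples $e$ of $e_0$. By the definition of $\mu$,
\[
m\mu\leq\frac jq\,h(s)+\Big(m-\frac{jb}q\Big)\mu+c_1+o(1).
\]
Letting $e\to\infty$ gives
\begin{equation}\label{eq: lower}
h(s)\geq b\mu-c_1(q_0-1).
\end{equation}

Step 3. Equations for $X$ and $\De$.

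For rational functions $w_0,\dots,w_N$, let $J(w_0,\dots,w_N)$ be the form
\[
w_0^{N+1}\,d(w_1/w_0)\wedge\dots\wedge d(w_N/w_0)
\]
divided by our fixed top form. If the $w_a$ are sections of an integral divisor $D$ on $Z$, this is a section of $K_Z+(N+1)D$. Let $\mathcal J$ be the $K$-span of the Jacobians with entries in $W_0$. By the Leibniz rule, it suffices to use entries $w$ and $t_jw$, with $w$ in any spanning set of $W_0$. Since $W_0$ is very ample, $\mathcal J$ generates $\Oo_X(K_X+(N+1)mL)$ on the regular locus. Put $b_0=\nu(N+1)m$ and
\[
W'=u\mathcal J^\nu\ \subset\ W=W'+W_0^{\nu(N+1)}\ \subset\ H^0(b_0L),
\]
where powers denote spans of products. These spaces do not depend on $i$. The system $W$ is very ample, and the divisorial part of the base locus of $W'$ is $\Supp\De$. By \eqref{eq: upper}, both spaces are spanned by sections of height $\leq b_0\mu+c_2$.

Cutting by generic members of $|L|$ gives $h^0(lL)\leq d\binom{l+n}n$. So we may fix $\dim W$ and $\dim W'$. The degree of $X\subset\Pp(W)$ is at most $\delta=b_0^nd$. By linear projections, $X$ is therefore the set-theoretic zero locus of
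\[
I=\ker\big(\Sym^\delta W\to H^0(\delta b_0L)\big).
\]
Choose a basis of $W$ that extends a basis of $W'$ and consists of sections of height $\leq b_0\mu+c_2$. The monomials of degree $\delta$ have height $\leq\delta b_0\mu+\delta c_2$. By \eqref{eq: reduced basis} and \eqref{eq: lower}, their coordinates in a suitable basis of $H^0(\delta b_0L)$ are polynomials in $t_i$ of bounded degree. Hence $I$ is the row span of a square matrix $x_i(L)$ over $K$, of fixed size, whose entries have bounded degree as rational functions of $t_i$.

Step 4. Conclusion.

Call two such matrices over $\Omega$ equivalent if their row spans differ by a linear change of the coordinates of $W$ preserving $W'$. This relation is definable. Let $\iota$ be given by Theorem \ref{thm: Delon}. Then $\iota(x_1(L))=\dots=\iota(x_r(L))$, and we call this tuple $\iota(L)$.

For polynomials $P,Q\in\Fp[t_1,\dots,t_r]$ we have $\lambda_J(P/Q)=\lambda_J(PQ^{p-1})/Q$. So every term maps elements of $K$ of bounded degree in $t_i$ to elements of $K$ of bounded degree in $t_i$. Thus the entries of $\iota(L)$ lie in $K$ and have bounded degree in \emph{every} variable. There are finitely many such tuples.

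Finally, suppose $\iota(L)=\iota(L')$. As $X_\Omega$ is reduced, a linear isomorphism identifies its two embeddings. This is an automorphism of $X_\Omega$ that preserves $\Supp\De_\Omega$ and takes $b_0L$ to $b_0L'$.
\end{proof}

\subsection{Translations}

Now $K$ has any characteristic. Let $Y$ be the normalization of $(X_{\bar K})_{\rm red}$, and let $\mathcal P=\Pic^0(Y)_{\rm red}$, an abelian variety. The morphism $Y\to X_\Omega$ is a universal homeomorphism. Hence $\Pic(X_\Omega)_\Qq=\Pic(Y)_\Qq$, and $\Pic(X)_\Qq$ is the Galois-invariant part of this space.

Let $H$ be the largest smooth connected subgroup of the automorphism scheme of $(X,\De)$, that is, the identity component of the closure of its $\Omega$-points \cite[Lemma C.4.1]{CGP15}. The stabilizer of an ample numerical class is of finite type, so it contains $H(\Omega)$ with finite index in its $\Omega$-points. Let $A\subset H$ be the largest anti-affine subgroup. Then $H/A$ is affine, and in characteristic $p$ the group $A$ is semi-abelian \cite{Bri17}. Being connected, $H$ acts trivially on $\mathcal P$. So each divisor $D$ gives a homomorphism
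\[
\varphi_D:H_{\bar K}\to\mathcal P,\qquad g\mapsto g^*D-D,
\]
which depends only on the numerical class of $D$.

\begin{lemma}\label{le: no torus}
If $K$ is finitely generated over $\Fp$, then $H_{\bar K}$ contains no nontrivial torus. In particular, $A$ is an abelian variety.
\end{lemma}
\begin{proof}
Otherwise $\mathbb G_m\subset H$ after a finite separable extension of $K$ \cite[Lemma C.4.4]{CGP15}. Write $K(X)=F(z)$, with $F$ the invariant field and $z$ of weight one. Take a pluricanonical form $\omega=\psi\cdot(\omega_0\wedge dz/z)^\nu$ with divisor $-\nu\De$, where $\omega_0$ is a top form of $F$ over $\Fp$. Every element of $\mathbb G_m(K)$ multiplies $\omega$ by a constant, so $\psi\in F^*z^a$ for some $a$. The divisorial valuations $z=0$ and $z=\infty$ then have log discrepancies $a/\nu$ and $-a/\nu$. This is impossible for a klt pair.
\end{proof}

\begin{lemma}\label{le: isogeny}
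If $(X,\De)$ satisfies {\rm (A2)}, there is an abelian variety $A$ over $K$ acting on $(X,\De)$ such that $\varphi_L:A_{\bar K}\to\mathcal P$ is an isogeny for every ample $L$.
\end{lemma}
\begin{proof}
Suppose that an abelian variety $A$ acts, and that $A(\Omega)$ acts faithfully. An abelian subvariety in $\ker\varphi_L$ acts on $|lL|$, necessarily trivially, and hence acts trivially on $Y$. Its torsion points of order prime to the characteristic are defined over $\Omega$, so it is zero. Thus $\ker\varphi_L$ is finite, and it suffices to find such an $A$ with $\dim A\geq\dim\mathcal P$. In characteristic zero, $H$ is an abelian variety of dimension $h^1(\Oo_X)$ by \cite[Theorem 4.5]{Xu20}, and we are done.

Let the characteristic be $p$. An action on the crepant model $X'$ descends to $X$ by Blanchard's lemma \cite[Theorem 7.2.1]{Bri17}, and passing to $X'$ does not decrease $\dim\mathcal P$. So we may assume that $(X,\De)$ is strongly $F$-regular. This property is a purity condition, so it descends along field extensions. We may therefore also assume that $K$ is finitely generated. Take $A\subset H$ as above.

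Let $P\in\mathcal P(\bar K)$. After taking a multiple, $P$ comes from a line bundle on $X_{K'}$, with $K'/K$ finite and separable. By Fujita vanishing we may choose $L$ so that all $L+\ell P$, $\ell\in\Zz$, are ample and globally generated. By Proposition \ref{prop: polarizations}, infinitely many of them lie in one orbit. The automorphisms relating them fix the numerical class of $L$. So there are $\ell\neq\ell'$ and $g\in H(\Omega)$ with $g^*(L+\ell P)\sim_\Qq L+\ell'P$. Thus a nonzero multiple of $P$ lies in $\varphi_L(H)$.

As $H/A$ is affine, $\varphi_L(H)=\varphi_L(A)$. So all $\bar K$-points of the abelian variety $\mathcal P/\varphi_L(A)$ are torsion. Since $\bar K\neq\bar{\mathbb F}_p$, this quotient is zero.
\end{proof}

Fix such an $A$ and an ample $L$, and put $M=A(K)\otimes\Qq$. Taking Galois invariants, we see that $\varphi_L$ identifies $M$ with the numerically trivial part of $\Pic(X)_\Qq$. For $\theta\in N^1(X)_\Qq$, put $e_\theta=\varphi_L^{-1}\varphi_\theta$. These elements generate a subalgebra $\mathcal E\subset{\rm End}(A_{\bar K})_\Qq$. It commutes with the Galois action, so it acts on $M$. For characteristic zero versions of the next theorem, see \cite[\S4]{Li23} and \cite[\S4]{LZ26}.

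\begin{theorem}\label{thm: translations}
Assume {\rm (A2)}.
\begin{enumerate}
\item The algebra $\mathcal E$ has a positive involution fixing every $e_\theta$. If $\theta$ is effective, the eigenvalues of $e_\theta$ are nonnegative.
\item There is a linear map $u:\Pic(X)_\Qq\to M$, equal to $\varphi_L^{-1}$ on numerically trivial classes, such that $u(D)\in e_DM$ for every effective $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $o:A_{\bar K}\to Y$ be the orbit map of a point $y\in Y$. It is finite, because stabilizers of a faithful action are affine \cite[Proposition 3.1.6]{Bri17}. The map $\lambda_D=o^*\circ\varphi_D:A\to\hat A$ is the homomorphism attached to the line bundle $o^*D$. So $\lambda_L$ is a polarization, and $e_D=\lambda_L^{-1}\lambda_D$ is symmetric for its Rosati involution. The numerical class of $o^*D$ does not depend on $y$, so it is nef when $D$ is effective. This gives (1) by \cite[\S21]{Mum70}.

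For (2), set $u_y(D)=\frac12\lambda_L^{-1}(o^*D-[-1]^*o^*D)\in A(\bar K)\otimes\Qq$. If $D\equiv0$, this equals $\varphi_L^{-1}(D)$. Let $D$ be an effective Cartier divisor, and let $A_0$ be the largest abelian subvariety in $\ker\varphi_D$. It acts trivially on $|D|$, so it preserves the divisor $D$. Hence $o^*D|_{A_0}$ is trivial for $y\notin\Supp D$, and then for all $y$ by the seesaw theorem. Up to isogeny, the kernel of $\hat A\to\hat A_0$ is the image of $\lambda_D$. Thus $u_y(D)\in e_D(A(\bar K)\otimes\Qq)$. Let $u(D)$ be the average of the Galois conjugates of $u_y(D)$.
\end{proof}

\section{Relative and generic cone conjectures}\label{sec: relative}

We return to a fiber space $f:(X,\De)\to S$. Put $V=N^1(X/S)$, and fix a relatively ample Cartier divisor $L$.

\begin{lemma}\label{le: Zariski}
Let $v$ be a vertical $\Qq$-divisor with $\pm[v]\in\bMov(X/S)$. Then every generic point $s$ of $f(\Supp v)$ has codimension one, and over $s$ the divisor $v$ is a multiple of the fiber.
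\end{lemma}
\begin{proof}
Work on $X_{(s)}$, of dimension $l$. Choose a nonzero $a\in\mathfrak m_s$. Write $\di(a)=\sum F_i+G$, where the $F_i$ are the components over $s$, with their multiplicities. Then $v=\sum x_iF_i$. For $D$ supported over $s$, put $(D,D')=D\cdot D'\cdot L^{l-2}$. Movable divisors pair nonnegatively with each $F_i$, so $(F_i,v)=0$. Using $(F_i,\di(a))=0$, we get
\[
0=(v,v)=-\sum_{i<j}(x_i-x_j)^2(F_i,F_j)-\sum_ix_i^2(F_i,G).
\]
As $X$ is $\Qq$-factorial, it follows that $x_i=x_j$ when $F_i$ meets $F_j$, and $x_i=0$ when $F_i$ meets $G$. The support of $\di(a)$ is connected and $v\neq0$. Hence $G=0$ and all $x_i$ are equal.
\end{proof}

\begin{proposition}\label{prop: finite stabilizer}
The group $\{\gamma\in\Gamma_B\mid\gamma[L]-[L]\in V_0\}$ is finite.
\end{proposition}
\begin{proof}
Every vertical prime divisor has a finite orbit, so a subgroup of finite index fixes $V_0$ pointwise. Let $g$ represent an element of this subgroup. Write $g^*L=L+P+v$, with $v$ a vertical $\Qq$-divisor and $P\equiv0/S$. It suffices to prove $v\equiv0/S$. For then $g$ is an automorphism fixing $[L]$, and Theorem \ref{thm: Looijenga} applies to the nef cone.

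The classes $(g^k)^*L\equiv L+kv$ are movable for all $k\in\Zz$, so $\pm[v]\in\bMov(X/S)$. By Lemma \ref{le: Zariski}, there is a regular open set $S^\circ\subset S$, with complement of codimension $\geq2$, over which $f$ is flat and $v=f^*B$ for a $\Qq$-divisor $B$. Over $S^\circ$ the divisor $g^*L$ is ample, so $g$ is an automorphism there.

Write $\langle D\rangle$ for the Deligne pairing of $n+1$ copies of $D$ \cite{Duc05}. It is defined for flat projective morphisms, is multilinear, and commutes with base change. On $S^\circ$ we obtain
\[
\langle L\rangle\sim_\Qq\langle g^*L\rangle\sim_\Qq\langle L+P\rangle+(n+1)(L_\eta^n)\,B.
\]
By \cite{RG71}, there is a blow-up $S'\to S$, an isomorphism over $S^\circ$, such that the strict transform $X'\to S'$ is flat. The $\Qq$-line bundle $\langle L\rangle-\langle L+P\rangle$ is defined on all of $S'$. Its degree on a curve $C$ contracted over $S$ is $(L^{n+1}-(L+P)^{n+1})\cdot X'_C=0$. So $B$ extends to a $\Qq$-Cartier divisor $B'\equiv0/S$ on $S'$.

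Pull $B'$ back to the normalization of $X'$, and let $z$ be the pushforward to $X$. By the negativity lemma, $z\equiv0/S$. The divisor $v-z$ is supported over $S\setminus S^\circ$, and $\pm[v-z]\in\bMov(X/S)$. Lemma \ref{le: Zariski} gives $v=z$.
\end{proof}

From now on assume (A1) and (A2). Put $N=N^1(X_\eta)$ and $U=\ker(V/V_0\to N)$. Let $\Gamma_0$ be the kernel of $\Gamma_B\to\GL(N)$.

\begin{proposition}\label{prop: structure}
There is a rational splitting $V/V_0=N\oplus U$, together with data as in Section \ref{sec: convex} for $C=\Eff(X_\eta)$, such that $\Eff(X/S)$ is the preimage of $\tilde C$. The group $\Gamma_0$ acts on $V/V_0$ with finite kernel, and its image satisfies the hypotheses of Proposition \ref{prop: Voronoi}.
\end{proposition}
\begin{proof}
Apply Theorem \ref{thm: translations} to $(X_\eta,\De_\eta)$ and $L_\eta$. Taking closures of divisors gives a surjection $\Pic(X_\eta)_\Qq\to(V/V_0)_\Qq$. Its kernel is numerically trivial, so it is a subspace $M_0\subset M$, and $U_\Qq=M/M_0$. By Lemma \ref{le: finite index}, the group $A_1=A(K)\cap\PsAut(X/S,\De)$ has finite index in $A(K)$. An element $g\in A_1$ acts on $\Pic(X_\eta)_\Qq$ by $g^*D=D+e_Dg$.

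Suppose that $g$ lies in $M_0$. By Proposition \ref{prop: finite stabilizer}, it has finite order on $V/V_0$. It is also unipotent, so it acts trivially. This means that $e_\theta g\in M_0$ for all $\theta$. Hence $U_\Qq$ is an $\mathcal E$-module. An algebra with a positive involution is semisimple, so $U_\Qq$ embeds in a free module. The trace form then gives a rational inner product on $U$ for which all $e_\theta$ are symmetric. They are positive semidefinite for effective $\theta$.

The map $u$ descends to a projection $V/V_0\to U$, which gives the splitting. The group $A_1$ acts by the translations $\tau_x$, for $x$ in its image $\Lambda\subset U$. This image spans $U$, and it is discrete by Lemma \ref{le: lattice}. Let $D=\sum a_iD_i$ be an effective $\Rr$-divisor on $X_\eta$, with $D_i$ prime and $a_i>0$. By semidefiniteness, $u(D)\in\sum e_{D_i}U=e_DU$. Conversely, the convex hull of the $A_1$-orbit of $D$ is the whole fiber of $\tilde C$ over $[D]$. So the image of $\Eff(X/S)$ is $\tilde C$.

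Finally, the $\Gamma_0$-orbit of $[L]$ in $V/V_0$ lies in a translate of a rational lattice in $U$. So it consists of finitely many $\Lambda$-orbits. The stabilizer is finite by Proposition \ref{prop: finite stabilizer}. This proves the assertions about $\Gamma_0$.
\end{proof}

\begin{proposition}\label{prop: lifting}
Let $C_\eta\subset\Eff(X_\eta)$ be a full-dimensional convex cone that has a fundamental domain for $\PsAut(X_\eta,\De_\eta)$. Then $\Eff(X/S)\cap\res^{-1}(C_\eta)$ has a fundamental domain for $\Gamma_B$.
\end{proposition}
\begin{proof}
By Lemma \ref{le: finite index} and Theorem \ref{thm: Looijenga}, $C_\eta$ has a fundamental domain $\Pi_0$ for $\Gamma_B/\Gamma_0$. Proposition \ref{prop: Voronoi} gives a fundamental domain over $\Pi_0$ for the image of $\Gamma_0$. Take its preimage in $V$, and intersect it with a fundamental domain on $V$ for the finite kernel of $\Gamma_0\to\GL(V/V_0)$. The result $\Pi$ is a fundamental domain for $\Gamma_0$ on $\Eff(X/S)\cap\res^{-1}(\Pi_0)$. Its $\Gamma_B$-translates cover the required cone. If $\gamma\Pi$ meets $\Int\Pi$, then $\gamma\Pi_0$ meets $\Int\Pi_0$. So $\gamma\in\Gamma_0$, and hence $\gamma=1$.
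\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main 1}]
(1) By Lemma \ref{le: finite index}, we may enlarge $P_\eta$ so that it has rational effective generators $\theta_i$ and $\Gamma_B\cdot P_\eta\supset\Mov(X_\eta)$. Let $x_j$ be the vertices of a fundamental parallelepiped of $\Lambda$. Let $P\subset\Eff(X/S)$ be the preimage of the cone generated by the $(\theta_i,e_{\theta_i}x_j)$. An effective class over $P_\eta$ has the form $(\theta,e_\theta x)$ modulo $V_0$. A translation moves $x$ into the parallelepiped, and hence moves the class into $P$.

(2) One implication is Proposition \ref{prop: lifting} with $C_\eta=\Eff(X_\eta)$. Conversely, if $\Pi$ is a fundamental domain for $\Eff(X/S)$, then the translates of $\res(\Pi)$ cover $\Eff(X_\eta)$, and Theorem \ref{thm: Looijenga} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main 2}]
Assume the conjecture for $X_\eta$. Let $\Pi$ be given by Proposition \ref{prop: lifting} for $C_\eta=\bMov^e(X_\eta)$. For $s\in\Sigma$, let $S_s$ be a localization as in the statement, and let $r_s$ denote restriction to $X\times_SS_s$. By Lemma \ref{le: local movable} (1),
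\[
\Pi\cap\bMov(X/S)=\Pi\cap\bigcap_{s\in\Sigma}r_s^{-1}\big(r_s(\Pi)\cap\bMov(X\times_SS_s/S_s)\big).
\]
This cone is rational polyhedral by Lemma \ref{le: geography}. It is therefore a fundamental domain for $\bMov^e(X/S)$. The converse follows from Lemma \ref{le: local movable} (2) and Theorem \ref{thm: Looijenga}.
\end{proof}

\section{Finiteness of models and contractions, and relative dimension two}\label{sec: applications}

\subsection{Finiteness of models and contractions}

The deduction of the nef cone conjecture below follows \cite{GLSW24, Xu24}.

\begin{proof}[Proof of Theorem \ref{thm: main 3}]
Take $P$ from Theorem \ref{thm: main 1} (1). By Lemma \ref{le: geography}, $Q=P\cap\bMov(X/S)$ is rational polyhedral and
\[
\Gamma_B\cdot Q=\Mov(X/S)=\bMov^e(X/S).
\]
The translates of $\res(Q)$ cover $\bMov^e(X_\eta)$. So the movable cone conjecture holds for $X_\eta$, and by Theorem \ref{thm: main 2} for $X/S$.

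The ample cone of every small $\Qq$-factorial modification has a translate meeting $Q$. By Lemma \ref{le: geography} (2), there are finitely many modifications up to isomorphism. Let $\gamma_j\Amp(X/S)$ be the finitely many translates of $\Amp(X/S)$ that meet $Q$. Then
\[
P_A=\sum_j\big(\gamma_j^{-1}Q\cap\Nef(X/S)\big)\subset\Nef^e(X/S)
\]
is rational polyhedral. The stabilizer of $\Amp(X/S)$ in $\Gamma_B$ is $\Gamma_A$, so $\Gamma_A\cdot P_A\supset\Amp(X/S)$. By Theorem \ref{thm: Looijenga}, $\Nef(X/S)_+=\Gamma_A\cdot P_A$ has a fundamental domain. This cone equals $\Nef^e(X/S)$ by Lemma \ref{le: geography} (2).

For any contraction of $X$, a translate of the pullback of an ample class lies in the relative interior of a face of $P_A$. That face determines the contracted curves. So there are finitely many contractions up to automorphisms.
\end{proof}

\subsection{Relative dimension two}

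Let $(X,\De)$ be a projective klt Calabi-Yau surface pair over $K$, with $H^0(\Oo_X)=K$. Pass to the minimal resolution, and then repeatedly blow up points where the boundary has multiplicity $\geq1$. This stops, because each step extracts a divisor of log discrepancy $\leq1$. We obtain a crepant model $(X',\De')$ with $X'$ regular, $\De'\geq0$ and ${\rm mult}_x\De'<1$ everywhere. In characteristic $p$ it is strongly $F$-regular by Fedder's criterion. So (A2) holds for surfaces, and similarly for curves.

It remains to supply the cone conjecture for the generic fiber. In characteristic zero, see \cite{Tot10, Xu24, GLSW24}. The proof below uses walls as in \cite{MY15}, Galois descent as in \cite{BLvL20, Xu24}, and descent to a face as in \cite{Tot10, GLSW24}.

\begin{proposition}\label{prop: surfaces}
The nef and effective cone conjectures hold for $(X,\De)$.
\end{proposition}
\begin{proof}
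In Steps 1--3 we replace $(X,\De)$ by $(X',\De')$, and show that $\Nef(X)_+$ has a fundamental domain. We may assume that $K$ is finitely generated, by descending the pair and generators of $N^1(X)$ to a subfield. We use the notation of Section \ref{sec: groups}.

Step 1. Over $K$ or over $\Omega$, it suffices to prove:
\begin{itemize}
\item[$(*)$] the ample integral classes of bounded degree form finitely many $\Aut(X,\De)$-orbits.
\end{itemize}

Let $C\not\subset\Supp\De$ be a curve with $C^2<0$, and put $d_C=h^0(\Oo_C)$. Then $K_X\cdot C\leq0$, so $(K_X+C)\cdot C=-2d_C$. All degrees on $C$ are divisible by $d_C$, so $C^2\in\{-d_C,-2d_C\}$. Hence $2C/C^2$ lies in the dual of the N\'eron-Severi lattice, and the square of the primitive class on the ray of $C$ divides twice the discriminant. Including the components of $\De$, we find $B$ such that every negative curve is proportional to an integral class $c$ with $-B\leq c^2<0$.

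Let $O$ be the group of lattice isometries preserving the positive cone. It has a fundamental domain $\Pi$ on the rational hull of that cone \cite[Chapter II]{AMRT10}. Only finitely many walls $c^\perp$ with $-B\leq c^2<0$ meet $\Int\Pi$. Indeed, for such a wall there are integral generators $x,y$ of $\Pi$ with $a=c\cdot x>0$ and $b=-c\cdot y>0$. The projection of $c$ to the plane of $x,y$ has square
\[
-\frac{a^2y^2+b^2x^2+2ab\,x\cdot y}{(x\cdot y)^2-x^2y^2},
\]
and the orthogonal complement is negative definite. So $a$, $b$ and then $c$ are bounded.

These walls cut $\Pi$ into finitely many cones $\sigma_j$. Choose integral classes $L_j\in\Int\sigma_j$. If $\gamma\sigma_j$ meets $\Amp(X)$, where $\gamma\in O$, then its interior is ample. The class $\gamma L_j$ determines $\gamma$. So $(*)$ implies that these cones form finitely many $\Aut(X,\De)$-orbits, and Theorem \ref{thm: Looijenga} applies.

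Step 2. Statement $(*)$ holds over $\Omega$.

In characteristic zero this follows from the cone conjecture \cite[Theorem 4.1]{Tot10}, since a rational polyhedral cone of nef classes contains finitely many ample integral classes of bounded degree.

In characteristic $p$, let $\tilde Y\to Y$ be the minimal resolution. The pullback of $K_X$ to $Y$ is $K_Y$ plus an effective divisor \cite{Tan18b}, so $-K_{\tilde Y}$ is $\Qq$-effective. For ample $L$ we get $K_{\tilde Y}\cdot L\leq0$ and $h^2(\tilde Y,L)=0$. If $h^0(\tilde Y,L)=0$, then Riemann-Roch bounds $-K_{\tilde Y}\cdot L$. Otherwise a member of $|L|$ is numerically connected, and $L^2+K_{\tilde Y}\cdot L\geq-2$. So, for bounded $L^2$, finitely many Hilbert polynomials of $(Y,L)$ occur.

Normal polarized surfaces with a given Hilbert polynomial are bounded in any characteristic \cite[Theorem 2.1.2]{Kol85}. Hence a fixed multiple $lL$ is very ample on $Y$. The surface $Y$ comes from a finite purely inseparable cover of $X_\Omega$. Raising sections to a fixed power $q$ of $p$, we see that $qlL$ is globally generated on $X_\Omega$. Now apply Proposition \ref{prop: polarizations} over a finite separable extension over which all integral classes are defined.

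Step 3. Statement $(*)$ holds over $K$.

Let $\Gamma$ be the image of $\Aut(X_\Omega,\De_\Omega)$ in $\GL(N^1(X_\Omega))$. It is finitely generated by Steps 1 and 2. If it is finite, we are done by Step 2. So assume that it is infinite. Then it fixes no big class.

We claim that $H(K')$ is a finitely generated abelian group for every finite separable $K'/K$. In characteristic zero this is the Mordell-Weil theorem for finitely generated fields. In characteristic $p$, the largest smooth connected affine subgroup $G\subset H_{\bar K}$ is unipotent by Lemma \ref{le: no torus}. So its orbits on $Y$ are affine, and they are permuted by $\Aut(X_\Omega,\De_\Omega)$. If there is a dense orbit, the curves in its complement sum to an invariant big divisor. If the general orbit is a curve, its closure $C$ has an invariant nef class and contains a fixed point. Then either $C^2>0$, or $C$ meets a curve of fixed points. In both cases $C$ plus the sum of the pointwise fixed curves is invariant and big.

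Therefore $G$ acts trivially on $Y$, and $H(\Omega)$ embeds in the group of points of an abelian variety. As $H/A$ is unipotent, multiplication by a power of $p$ maps $H(K')$ into $A(K')$, with finite kernel. The claim again follows from Mordell-Weil.

Choose a finite Galois extension $K'/K$ such that $\Aut(X_{K'},\De_{K'})$ surjects onto $\Gamma$. Let $L$ be an ample class on $X$, with stabilizer $G_L\subset\Aut(X_{K'},\De_{K'})$. A class $g\cdot L$ defined over $K$ gives a cocycle $\sigma\mapsto g^{-1}\sigma(g)$ in $G_L$. Classes with cohomologous cocycles lie in one $\Aut(X,\De)$-orbit. Since $G_L$ contains $H(K')$ with finite index, $H^1({\rm Gal}(K'/K),G_L)$ is finite. This proves $(*)$.

Step 4. The nef cone of the original pair.

Let $\pi:X'\to X$ be the crepant model, and let $\Pi'$ be a fundamental domain for $\Nef(X')_+$. For each face $\tau$ of $\Pi'$, choose if possible $g_\tau\in\Aut(X',\De')$ such that $g_\tau\Int\tau$ meets $\pi^*\Amp(X)$. Here $\Int$ is the relative interior. Then $g_\tau\tau\subset\pi^*\Nef(X)$ and $g_\tau\Int\tau\subset\pi^*\Amp(X)$. Every class of $\pi^*\Amp(X)$ is moved into one of these relative interiors by an automorphism of $(X',\De')$. That automorphism preserves the exceptional curves, so it descends to $X$. By Theorem \ref{thm: Looijenga}, $\Nef(X)_+$ has a fundamental domain $\Pi_X$.

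Nef Cartier divisors on a klt Calabi-Yau surface pair over any field are numerically equivalent to semi-ample $\Qq$-divisors \cite{BS22}. So $\Nef(X)_+\subset\Nef^e(X)$. Conversely, nefness of an effective divisor with given support is a finite set of rational linear inequalities. Hence the two cones are equal.

Step 5. The effective cone.

By semi-ampleness, only finitely many negative curves are orthogonal to some generator of $\Pi_X$. Let $P$ be generated by them and by $\Pi_X$. Let $D=D_++D_-$ be the Zariski decomposition of an effective $\Rr$-divisor. If $D_+\not\equiv0$, move $D_+$ into $\Pi_X$. Otherwise, move into $\Pi_X$ a nef and big rational class orthogonal to the components of $D_-$. In both cases $D$ is moved into $P$, and Theorem \ref{thm: Looijenga} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: surface fibration}]
We have seen that (A2) holds. All three cone conjectures hold for $X_\eta$. This is trivial for curves. For surfaces it is Proposition \ref{prop: surfaces}, since the closed movable cone is the nef cone. So (1) follows from Theorem \ref{thm: main 1}.

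If $f$ is equidimensional, then $\dim X_{(s)}=n+1$ for $s\in\Sigma$. At points of positive characteristic use (M2) or (M3) over $\Spec\Oo_{S,s}$. At points of characteristic zero use (M1) over $S\otimes\Qq$. Then (2) follows from Theorem \ref{thm: main 2}. Finally, (3) follows from (M3) and Theorem \ref{thm: main 3}.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AMRT10]{AMRT10} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[BBS21]{BBS21} F. Bernasconi, I. Brivio, L. Stigant, \emph{Abundance theorem for threefolds in mixed characteristic}, arXiv:2111.08970.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BLvL20]{BLvL20} M. Bright, A. Logan, R. van Luijk, \emph{Finiteness results for K3 surfaces over arbitrary fields}, Eur. J. Math. 6 (2020).

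\bibitem[BMP+23]{BMP23} B. Bhatt, L. Ma, Zs. Patakfalvi, K. Schwede, K. Tucker, J. Waldron, J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES 138 (2023).

\bibitem[Bri17]{Bri17} M. Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. 94, 2017.

\bibitem[BS22]{BS22} F. Bernasconi, L. Stigant, \emph{Semiampleness for Calabi-Yau surfaces in positive and mixed characteristic}, arXiv:2207.03002.

\bibitem[CGP15]{CGP15} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[CLLZ25]{CLLZ25} S. R. Choi, X. Li, Z. Li, C. Zhou, \emph{On the Morrison-Kawamata dream space and its applications}, arXiv:2512.01516.

\bibitem[CWZ24]{CWZ24} J. Chen, C. Wang, L. Zhang, \emph{Irregular threefolds with numerically trivial canonical divisor}, arXiv:2409.19973.

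\bibitem[Del98]{Del98} F. Delon, \emph{Separably closed fields}, in Model theory and algebraic geometry, Lecture Notes in Math. 1696, Springer, 1998.

\bibitem[dJ97]{dJ97} A. J. de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier 47 (1997).

\bibitem[Duc05]{Duc05} F. Ducrot, \emph{Cube structures and intersection bundles}, J. Pure Appl. Algebra 195 (2005).

\bibitem[FHS21]{FHS21} S. Filipazzi, C. Hacon, R. Svaldi, \emph{Boundedness of elliptic Calabi-Yau threefolds}, arXiv:2112.01352.

\bibitem[FZ26]{FZ26} J. Fan, L. Zhang, \emph{The structure of varieties with nef anticanonical divisor in positive characteristic}, arXiv:2611.19691.

\bibitem[GLSW24]{GLSW24} C. Gachet, H.-Y. Lin, I. Stenger, L. Wang, \emph{The effective cone conjecture for Calabi-Yau pairs}, arXiv:2406.07307.

\bibitem[HX13]{HX13} C. Hacon, C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013).

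\bibitem[Kaw97]{Kaw97} Y. Kawamata, \emph{On the cone of divisors of Calabi-Yau fiber spaces}, Internat. J. Math. 8 (1997).

\bibitem[Kee08]{Kee08} D. Keeler, \emph{Fujita's conjecture and Frobenius amplitude}, Amer. J. Math. 130 (2008).

\bibitem[Kol85]{Kol85} J. Koll\'ar, \emph{Toward moduli of singular varieties}, Compositio Math. 56 (1985).

\bibitem[Li23]{Li23} Z. Li, \emph{On the relative Morrison-Kawamata cone conjecture (II)}, arXiv:2309.04673.

\bibitem[Loo14]{Loo14} E. Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. 150 (2014).

\bibitem[LZ22]{LZ22} Z. Li, H. Zhao, \emph{On the relative Morrison-Kawamata cone conjecture}, arXiv:2206.13701.

\bibitem[LZ26]{LZ26} Z. Li, Z. Zheng, \emph{On the relative Morrison-Kawamata cone conjecture (III): fundamental domains for degenerate cones}, arXiv:2612.23839.

\bibitem[Mor93]{Mor93} D. Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque 218 (1993).

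\bibitem[MS24]{MS24} J. Moraga, T. Stark, \emph{The geometric cone conjecture in relative dimension two}, arXiv:2409.13068.

\bibitem[Mum70]{Mum70} D. Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[MY15]{MY15} E. Markman, K. Yoshioka, \emph{A proof of the Kawamata-Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type}, Int. Math. Res. Not. (2015).

\bibitem[Pat14]{Pat14} Zs. Patakfalvi, \emph{Semi-positivity in positive characteristics}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[PZ20]{PZ20} Zs. Patakfalvi, M. Zdanowicz, \emph{The weak Beauville-Bogomolov decomposition in characteristic $p\geq0$}, arXiv:1912.12742.

\bibitem[RG71]{RG71} M. Raynaud, L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[Sch14]{Sch14} K. Schwede, \emph{A canonical linear system associated to adjoint divisors in characteristic $p>0$}, J. Reine Angew. Math. 696 (2014).

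\bibitem[Tan18a]{Tan18a} H. Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier 68 (2018).

\bibitem[Tan18b]{Tan18b} H. Tanaka, \emph{Behavior of canonical divisors under purely inseparable base changes}, J. Reine Angew. Math. 744 (2018).

\bibitem[Tan20]{Tan20} H. Tanaka, \emph{Abundance theorem for surfaces over imperfect fields}, Math. Z. 295 (2020).

\bibitem[Tot10]{Tot10} B. Totaro, \emph{The cone conjecture for Calabi-Yau pairs in dimension 2}, Duke Math. J. 154 (2010).

\bibitem[Xu20]{Xu20} J. Xu, \emph{Homogeneous fibrations on log Calabi-Yau varieties}, Manuscripta Math. 162 (2020).

\bibitem[Xu24]{Xu24} F. Xu, \emph{On the cone conjecture for pairs of large Kodaira dimension}, arXiv:2405.20899.

\end{thebibliography}

\end{document}
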